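\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cG}{{\cal G}}
\newcommand{\cO}{{\cal O}}
\newcommand{\e}{\epsilon}
\newcommand{\bP}{\bar\Pi}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Three-loop corrections to Starobinsky-Higgs inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The potential of a non-minimally coupled scalar $\phi$ is known at three loops in flat space-time and at two loops in de Sitter space-time. We compute it at three loops on an arbitrary background of constant scalar curvature, through second order in the curvature tensors. The non-logarithmic terms are included, and the mass term generated by the non-minimal coupling ($\xi$) is resummed. The calculation uses a formula, derived here for any number of loops, for the curvature dependence of a vacuum graph in terms of its spanning forests and effective resistances. The result is in closed form except for three pure numbers, which are given as convergent integrals. These numbers do not affect the $\phi$-dependence of the three-loop couplings of $R\phi^2$ and of the quadratic curvature terms. At large $\xi$ we integrate out $\phi$ and obtain the three-loop scalaron action, including its first correction in $1/\xi$.
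\end{abstract}

\section{Introduction}

Starobinsky inflation \cite{Star} relies on an $R^2$ term, and Higgs inflation \cite{BS} on a coupling $\xi R\phi^2$. Loops of $\phi$ generate the first from the second, so a quantum treatment has to include both. Ghilencea \cite{Gh} studied this ``Starobinsky-Higgs'' model at two loops, through second order in the curvature. Following \cite{Od}, the potential was obtained from the Callan-Symanzik equation with boundary conditions at $\phi=\mu$. The field $\phi$ was then integrated out at one loop.

That method fixes logarithms, but it does not compute the constants that accompany them. It also expands in $\xi R/(\lambda\phi^2)$, which is of order one in the inflationary valley. To go further one has to evaluate the graphs in curved space-time.

Several such calculations exist. The one-loop potential is known for the Standard Model \cite{MNRS}. Two-loop terms on general backgrounds were studied in a local approximation in \cite{NB}, and leading logarithms to all loops in \cite{FIT}. Most recently, Bassett, Cacciatori and Moschella \cite{BCM} obtained the exact two-loop $O(N)$ potential in de Sitter space-time. At three loops, the flat potential \cite{CC} and the curved-space divergences \cite{BC,Ha} are known. Carneiro and von Gersdorff \cite{CG} gave a normal-coordinate algorithm for multi-loop graphs, applied it to the two-loop divergences, and outlined its use at three loops. Graphs of heat kernels at first order in $R$ also occur in \cite{He}. To our knowledge, the finite curvature-dependent terms have not been computed at three loops, even in de Sitter space-time.

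Our goal is to compute these terms. The result goes one loop beyond \cite{Gh,BCM}. It also separates the three quadratic curvature invariants, which a de Sitter calculation cannot distinguish. Unlike \cite{BCM}, it is for one real scalar whose effective mass squared is large compared with the curvature. This condition holds in the valley at large $\xi$. The metric is classical throughout.

Section~\ref{cl} fixes the notation. Section~\ref{qu} gives the curvature expansion of an arbitrary graph, the three-loop potential, and the scalaron action at large $\xi$. The derivations are in Appendices A and B. Appendix C contains the beta functions and the comparison with known results.

\section{Starobinsky-Higgs model: classical action}\label{cl}

We use the conventions of \cite{Gh}, in which $R<0$ during inflation and $\xi=-1/6$ is conformal:
\begin{equation}\label{act}
S_{\rm cl}=\int d^4x\sqrt g\,\Big\{\frac12(\partial\phi)^2-\frac12(M_p^2+\xi\phi^2)R-\frac{\lambda}{4!}\phi^4+\alpha R^2+\gamma C^2+\delta G\Big\}.
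\end{equation}
Here $C^2=R_{\mu\nu\rho\sigma}^2-2R_{\mu\nu}^2+R^2/3$ and $G=R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2$. We keep these definitions in $d=4-2\e$ dimensions and use the $\overline{\rm MS}$ scheme. Define
\begin{equation}
\kappa=(4\pi)^2,\quad u=\frac\lambda\kappa,\quad \eta=\xi+\frac16,\quad \Phi=\lambda\phi^2,\quad X=\frac\Phi2+\eta R,\quad \ell=\ln\frac X{\mu^2}.
\end{equation}
The potential $V$ is defined at constant $\phi$ and constant $R$. The Ricci and Weyl tensors are otherwise arbitrary. We take $X>0$ and keep it exact, as in the resummation of \cite{PT}. The remaining expansion is asymptotic, in powers of curvature over $X$.

For $\xi>0$ the classical valley is at $\Phi=6\xi|R|$. There (\ref{act}) reduces to the Starobinsky model with $\alpha\to\alpha+3\xi^2/(2\lambda)$ \cite{HSY}. In the valley $X=(2\xi-1/6)|R|$, so the expansion parameter is $1/\xi$.

\section{Starobinsky-Higgs model: quantum corrections}\label{qu}

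\subsection{Curvature expansion at any loop order}

Consider a connected vacuum graph with $n$ loops and a Schwinger parameter $s_e$ on each line. Let $U=\sum_{\rm trees}\prod_{e\notin{\rm tree}}s_e$ be its first Symanzik polynomial. To each spanning forest $F$ assign the weight $x_F=U^{-1}\prod_{e\notin F}s_e$.

If $F$ has two components, let $n_F$ be the number of lines joining them. If it has three, let $n_1,n_2,n_3$ be the numbers of lines joining the three pairs of components, and set
\[
\nu_F=n_1n_2+n_1n_3+n_2n_3-2(n_1+n_2+n_3)+4 .
\]
Regard the $s_e$ as resistances and ground one vertex $0$. Let $\cG_{ab}$ be the inverse of the resulting graph Laplacian, with $\cG_{0a}=0$. For lines $e=(ab)$ and $e'=(a'b')$ put
\[
r_e=\cG_{aa}+\cG_{bb}-2\cG_{ab},\qquad \Delta_{ee'}=\cG_{aa'}\cG_{bb'}-\cG_{ab'}\cG_{ba'} .
\]
Thus $r_e$ is the effective resistance across $e$. Define three functions $y,w,v$ by
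\begin{align}
y&=\sum_{\text{2-forests}}(n_F-2)\,x_F,\qquad
w=\sum_e(s_e^2+2s_er_e)+6\sum_{\text{3-forests}}\nu_F\,x_F,\label{yw}\\
w+3v&=\sum_e(s_e^2+2s_er_e+3r_e^2)-6\sum_a\cG_{aa}^2
+12\sum_{e=(ab)}\frac{(r_e-2\cG_{ab})\Delta_{ee}}{s_e}+30\sum_{e,e'}\frac{\Delta_{ee'}^2}{s_es_{e'}}.\label{vv}
\end{align}
Appendix A shows that the graph, per unit volume and without its couplings and symmetry factor, equals
\begin{equation}\label{master}
\int\frac{\prod_e ds_e}{(4\pi)^{nd/2}}\,\frac{e^{-X\sum s_e}}{U^{d/2}}
\Big\{1+y\,I_y+w\,I_w+v\,I_v+y^2I_{y^2}+\cdots\Big\}.
\end{equation}
The dots denote invariants of dimension six or more, and
\begin{equation}
I_y=-\frac R6,\quad I_w=\frac{R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2}{180},\quad
I_v=\frac{3R_{\mu\nu\rho\sigma}^2+2R_{\mu\nu}^2}{180},\quad I_{y^2}=\frac{R^2+2R_{\mu\nu}^2}{72}.
\end{equation}
For a one-loop graph $y=v=0$ and $w=(\sum s_e)^2$, which gives the usual heat-kernel coefficient.

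\subsection{Three-loop effective action with non-minimal coupling and $R^2$ terms}

Six graphs are needed beyond the one-loop determinant:
\begin{itemize}
\item the tadpole $T$;
\item the two-vertex graphs $S$ and $B$, with three and four lines;
\item the triangle $E$ with two doubled sides;
\item the square $L$ with two opposite sides doubled;
\item the tetrahedron $M$.
\end{itemize}
With hats denoting renormalised graphs,
\begin{align}\label{V}
V={}&\frac\lambda{4!}\phi^4+\frac\xi2R\phi^2-\alpha R^2-\gamma C^2-\delta G
+\frac1\kappa\Big\{\frac{X^2}4\Big(\ell-\frac32\Big)+\frac\ell2I_w\Big\}
+\frac u\kappa\Big\{\frac{\hat T^2}8-\frac{\Phi\hat S}{12}\Big\}\nonumber\\
&+\frac{u^2}\kappa\Big\{\frac{\hat T^2\,\partial_X\hat T}{16}-\frac{\hat B}{48}
+\Phi\Big(\frac{\hat E}8-\frac{\hat T\,\partial_X\hat S}{24}\Big)-\Phi^2\Big(\frac{\hat L}{16}+\frac{\hat M}{24}\Big)\Big\}.
\end{align}
Products are truncated at second order in curvature, at fixed $X$. By (\ref{master}), each graph has the form
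\begin{equation}
\hat\Gamma=X^p\Big\{\Gamma_0+\frac{I_y\Gamma_y}X+\frac{I_w\Gamma_w+I_v\Gamma_v+I_{y^2}\Gamma_{y^2}}{X^2}\Big\},
\end{equation}
with $p=2$ for $B$, $p=1$ for $T,S,E$, and $p=0$ for $L,M$. Write $\zeta=\zeta(3)$ and $\sigma={\rm Cl}_2(\pi/3)/\sqrt3\approx0.58598$. The flat coefficients are known \cite{CC,MR}:
\begin{align}\label{flat}
T_0&=\ell-1,\qquad S_0=-\tfrac32\ell^2+6\ell-\tfrac{15}2+6\sigma,\qquad
B_0=-2\ell^3+11\ell^2-\tfrac{35}2\ell-\tfrac1{12},\nonumber\\
E_0&=\ell^3-8\ell^2+(26-12\sigma)\ell-\tfrac{97}3+24\sigma+6\zeta,\nonumber\\
L_0&=-\tfrac13\ell^3+\ell^2+4\sigma\ell-\tfrac53+4\sigma+2\zeta,\qquad M_0=-6\zeta\ell+D_6,
\end{align}
where $D_6=6\zeta-17\zeta(4)-12\sigma^2+16\,{\rm Li}_4(\frac12)+\frac23(\ln^22-\pi^2)\ln^22\approx-10.0353$.

Our main result is the set of curvature coefficients, computed in Appendix B. At first order $T_y=0$ and
\begin{align}\label{first}
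S_y&=-\tfrac12\ell+\tfrac38-\tfrac43\sigma,\qquad
B_y=-2\ell^2+7\ell-\tfrac{49}6+7\zeta,\nonumber\\
E_y&=\tfrac12\ell^2-\big(2-\tfrac83\sigma\big)\ell+\tfrac{49}{24}-\tfrac{22}3\sigma+\tfrac{11}9\zeta,\nonumber\\
L_y&=-\tfrac13\ell+\tfrac23-8\sigma+\tfrac{85}{27}\zeta,\qquad
M_y=\tfrac{37}{12}\zeta-\tfrac{16}3\sigma .
\end{align}
The two-loop coefficient $S_y$ is already in \cite{CG}. At second order $T_w=1$ and $T_v=T_{y^2}=0$. With $\tau=(11-16\sigma)/54$,
\begin{align}\label{second}
S_w&=-3\ell+4-8\sigma,\qquad S_v=S_{y^2}=\tau,\nonumber\\
B_w&=-6\ell^2+28\ell-\tfrac{67}2+21\zeta,\qquad
B_v=\tfrac12B_{y^2}=-\tfrac13\ell+\tfrac{17}{216}-\tfrac7{16}\zeta,\nonumber\\
E_w&=3\ell^2-(12-16\sigma)\ell+18-68\sigma+\tfrac{151}9\zeta,\nonumber\\
E_v&=-2\tau\ell-\tfrac{79}{216}+\tfrac{184}{27}\sigma-\tfrac{4043}{1296}\zeta,\nonumber\\
E_{y^2}&=-2\tau\ell+\tfrac{97}{108}-\tfrac{88}{27}\sigma+\tfrac{1775}{1944}\zeta,\nonumber\\
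L_w&=\ell^2-\tfrac13(14-16\sigma)\ell+\tfrac{40}3-\tfrac{340}3\sigma+\tfrac{1171}{27}\zeta,\nonumber\\
L_v&=-\tfrac23\tau\ell-\tfrac{1513}{648}+\tfrac{856}{81}\sigma-\tfrac{1397}{432}\zeta,\nonumber\\
L_{y^2}&=-\tfrac23\tau\ell+\tfrac{211}{324}-\tfrac{536}{81}\sigma+\tfrac{5251}{1944}\zeta .
\end{align}

The last three coefficients are pure numbers:
\begin{equation}\label{Mf}
M_f=\int_0^\infty d^6s\;e^{-\sum s_e}\,\frac f{U^2},\qquad f=w,\ v,\ y^2 .
\end{equation}
For the tetrahedron, let $k_a$ be the sum of $x_F$ over the 2-forests that isolate the vertex $a$. Let $k=\sum_ak_a$, and let $q$ be the sum over the three other 2-forests. Then (\ref{yw}) and (\ref{vv}) become
\[
y=k+2q,\qquad v=2\sum_ak_a^2-k^2+2q^2,\qquad
w=\sum_e\Big(s_e^2+2s_er_e+\frac{12}U\prod_{e'\ne e}s_{e'}\Big).
\]
Each $f$ in (\ref{Mf}) is bounded by a constant times $(\sum s_e)^2$, whose integral is $6\zeta$. The three integrals therefore converge absolutely. We have not reduced them to known constants.

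Eqs.(\ref{V})--(\ref{Mf}) determine the three-loop potential. The field-dependent couplings used in \cite{Gh} follow by expanding $X$ about $\Phi/2$. For example, the term linear in $R$ is $\frac12\tilde\xi R\phi^2$. With $\ell$ now equal to $\ln(\lambda\phi^2/2\mu^2)$,
\begin{align}\label{xit}
\tilde\xi={}&\xi+\eta\Big\{\tfrac12u(\ell-1)+u^2\big(\tfrac12\ell^2-\tfrac34\ell+\tfrac14-\sigma\big)\Big\}
-u^2\big(\tfrac1{72}\ell-\tfrac1{96}+\tfrac1{27}\sigma\big)\nonumber\\
&+\eta\,u^3\Big\{\tfrac7{12}\ell^3-\tfrac{67}{48}\ell^2+\big(\tfrac{85}{48}-\tfrac72\sigma\big)\ell-\tfrac{65}{72}+2\sigma+\tfrac52\zeta\Big\}\nonumber\\
&-\tfrac13u^3\Big\{\tfrac1{12}\ell^2-\big(\tfrac{25}{96}-\tfrac13\sigma\big)\ell+\tfrac{17}{72}+\tfrac{19}{36}\sigma-\tfrac{493}{864}\zeta\Big\}.
\end{align}
In this expansion the numbers (\ref{Mf}) multiply $\Phi^2/X^2=4$. They only shift $\alpha,\gamma,\delta$ by constants, and boundary conditions at $\phi=\mu$ remove them. They are also absent at $\phi=0$, where (\ref{V}) applies if $\eta R\gg|R|$. In both cases the three-loop action is entirely in closed form.

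The logarithms in (\ref{V}) depend on $X$. The term $\eta^2R^2\ln(\mu/\phi)$ of \cite{Gh} therefore applies only for $\lambda\phi^2\gg|\eta R|$, and it does not keep growing as $\phi\to0$.

\subsection{Large $\xi$ limit: three-loop scalaron action}

Take $\eta\gg1$ and $R<0$. Set $m^2=2\eta|R|$ and choose $\mu=m$. Parametrise the valley by $X=m^2(1+x)$ and $\Phi=m^2(3+2x)$. Apart from the $\alpha,\gamma,\delta$ terms, (\ref{V}) reads
\begin{equation}
\frac{\lambda V}{m^4}=-\frac38+\frac{x^2}6+\sum_{n=1}^3u^nY_n(x)
+\frac1{12\eta}\Big[\frac32+x+u^2Z_2(x)+u^3Z_3(x)\Big]+\cO(\eta^{-2}).
\end{equation}
The $Y_n$ come from (\ref{flat}) and the $Z_n$ from (\ref{first}). At $x=0$,
\begin{align*}
&Y_1=-\tfrac38,\quad Y_1'=-\tfrac12,\quad Y_1''=0,\quad Y_1'''=\tfrac12,\\
&Y_2=2-\tfrac32\sigma,\quad Y_2'=\tfrac{13}8-\tfrac52\sigma,\quad Y_2''=-\tfrac12-2\sigma,\\
&Y_3=-\tfrac{6551}{576}+\tfrac{15}2\sigma+\tfrac98\zeta-\tfrac38D_6,\quad
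Y_3'=-\tfrac{307}{36}+\tfrac{23}4\sigma+\tfrac92\zeta-\tfrac12D_6,\\
&Z_2=-\tfrac3{32}+\tfrac13\sigma,\quad Z_2'=\tfrac1{16}+\tfrac29\sigma,\quad
Z_3=\tfrac{287}{576}+\tfrac{15}4\sigma-\tfrac{251}{96}\zeta .
\end{align*}
At leading order in $\eta$ the minimum is at
\[
x=\tfrac32u+\big(\tfrac{15}2\sigma-\tfrac{39}8\big)u^2+\big(\tfrac{1255}{48}-\tfrac{33}4\sigma-\tfrac{27}2\zeta+\tfrac32D_6\big)u^3 .
\]
Its shift at order $1/\eta$ changes $\lambda V/m^4$ only at order $1/\eta^2$. Substitution gives
\begin{equation}\label{A}
S_{\rm eff}=\int d^4x\sqrt g\,\Big\{-\frac12M_p^2R+A\,R^2\Big\},\qquad
A=\alpha+\frac{3\eta^2}{2\lambda}P_0-\frac\eta{2\lambda}P_1+\cO(\eta^0),
\end{equation}
where all couplings are evaluated at $\mu^2=2\eta|R|$ and
\begin{align}
P_0&=1+u+\big(4\sigma-\tfrac{13}3\big)u^2+\big(\tfrac{5147}{216}-10\sigma-3\zeta+D_6\big)u^3,\nonumber\\
P_1&=1+u+\big(\tfrac{47}9\sigma-\tfrac{53}{16}\big)u^2+\big(\tfrac{15401}{864}-\tfrac{25}9\sigma-\tfrac{1547}{144}\zeta+D_6\big)u^3 .
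\end{align}
The function $P_0$ is the flat vacuum energy and needs only \cite{CC}. The function $P_1$ requires the new coefficients (\ref{first}). The terms in $C^2$ and $G$, and the numbers (\ref{Mf}), first enter at order $\eta^0$. Terms with derivatives of $R$, such as the order-$\eta$ term induced by the kinetic energy of $\phi$, are not part of (\ref{A}).

\subsection{Einstein frame and the spectral index}

Let $b=-d\ln A/d\ln|R|$. Repeating the minimisation with the logarithms kept gives, at leading order in $\eta$,
\begin{equation}\label{b}
b=\frac{3\eta^2}{2\lambda A}\Big[\frac23u-\frac83u^2+\Big(\frac{563}{36}-10\sigma+6\zeta\Big)u^3\Big].
\end{equation}
The bracket is positive for all $u>0$. Rescale the metric by $e^{q_0\rho}=1+4A|R|(1-b/2)/M_p^2$, where $q_0=\sqrt{2/3}/M_p$. The potential of the scalaron $\rho$ is then
\begin{equation}
\hat W=\frac{M_p^4}{16A}\,\frac{1-b}{(1-b/2)^2}\,\big(1-e^{-q_0\rho}\big)^2 .
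\end{equation}
On the plateau $d\ln\hat W/d(q_0\rho)\simeq b+2e^{-q_0\rho}$, as in the $R^2\ln R$ models of \cite{BD}. For $N$ e-folds and $bN\ll1$, the slow-roll formulas give
\begin{equation}
n_s\simeq1-\frac2N+\frac{2b}3,\qquad r\simeq\frac{12}{N^2}\Big(1+\frac{2bN}3\Big).
\end{equation}
At large $\xi$ the scalar loops thus raise $n_s$. This sign is set at one loop by the slope of $A$. It is opposite to the estimate in \cite{Gh}, which used the change in the height of the potential.

For $\lambda=0.6$, with $A$ dominated by the Higgs term, $b\approx2.5\times10^{-3}$. The second and third terms in the bracket of (\ref{b}) are then $-1.5\%$ and $0.04\%$ of the first.

\section{Conclusions}

We obtained the three-loop potential of the Starobinsky-Higgs model through second order in the curvature tensors, with $\eta R$ resummed and the non-logarithmic terms included. It gives the field-dependent couplings one loop beyond \cite{Gh}, and the scalaron action two loops beyond the explicit result there. Formula (\ref{master}) holds at all loop orders, so at this order in curvature any higher loop requires only flat-space integrals.

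Three numbers remain as the integrals (\ref{Mf}). Gauge, Yukawa and graviton loops were not included. The numerical estimates therefore refer to the single-scalar model and not to the Standard Model.

\section*{Appendix}

\subsection*{A: Derivation of the curvature expansion}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

In Appendix A we use Euclidean signature, with $R>0$ on the sphere. Each line is $\int ds\,e^{-s(X+R/6)}K(s)$, where $K(s)$ is the kernel of $e^{s\nabla^2}$. Fix the vertex $0$, integrate $\prod_eK(s_e)$ over the other vertices, and divide by the flat value. Call this ratio ${\cal Z}$.

\medskip\noindent
$\bullet$ {\it General form.} In normal coordinates ${\cal Z}$ is a Gaussian average, with $\av{x_a^\mu x_b^\nu}=2\cG_{ab}\delta^{\mu\nu}$. It is therefore a series in local invariants. Through dimension four, the only invariant with derivatives is $\nabla^2R$, which vanishes here. On a product manifold $\ln{\cal Z}$ is additive. This excludes an $R^2$ term in $\ln{\cal Z}$. Taking one factor flat shows that the coefficients do not depend on $d$. Hence
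\begin{equation}\label{lnZ}
\ln{\cal Z}=c_1R+c_2R_{\mu\nu}^2+c_3R_{\mu\nu\rho\sigma}^2+\cdots .
\end{equation}

\noindent
$\bullet$ {\it Ricci-flat backgrounds fix $c_3$.} We use the standard expansions, collected in \cite{CG}, and omit derivatives of the curvature. A vector written as an index means contraction with that vector. For $e=(ab)$ let $z=x_a-x_b$, $R_e=R_{x_ax_bx_ax_b}$, and $J_c^\mu=R^\mu{}_{x_cx_ax_b}$ for $c=a,b$. Let $\theta$ be the geodesic distance and ${\cal W}=R_{\mu\nu\rho\sigma}^2$. Then
\begin{align*}
\ln\sqrt{g(x)}&=-\tfrac1{180}(R_{\mu x\nu x})^2,\qquad
\theta^2=z^2-\tfrac13R_e-\tfrac1{45}\big(J_a^2+J_b^2-4J_a\!\cdot\!J_b\big),\\
\ln\big[(4\pi s)^{d/2}K\big]&=-\frac{\theta^2}{4s}+\frac{(R_{\mu z\nu z})^2}{360}+\frac{s\,(R_{z\mu\nu\rho})^2}{180}+\frac{s^2{\cal W}}{180}.
\end{align*}
Contractions within one Riemann tensor vanish, and $R_{\mu\nu\rho\sigma}R^{\mu\rho\nu\sigma}={\cal W}/2$. Wick's theorem gives
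\begin{gather*}
\av{(R_{\mu x_a\nu x_a})^2}=6\cG_{aa}^2{\cal W},\qquad
\av{(R_{\mu z\nu z})^2}=6r_e^2{\cal W},\qquad
\av{(R_{z\mu\nu\rho})^2}=2r_e{\cal W},\\
\av{J_c\!\cdot\!J_{c'}}=12\,\cG_{cc'}\Delta_{ee}{\cal W},\qquad
\av{R_eR_{e'}}=48\,\Delta_{ee'}^2{\cal W}.
\end{gather*}
Add these contributions, including $\frac12\av{(\sum_eR_e/12s_e)^2}$. The result is that $180\,c_3$ equals the right-hand side of (\ref{vv}), so $c_3=(w+3v)/180$.

\medskip\noindent
$\bullet$ {\it Spheres fix $c_1$ and $c_2$.} On a sphere of sectional curvature $k$,
\begin{equation}\label{sph}
\ln{\cal Z}=d(d-1)\Big\{k\,c_1+k^2\big[(d-1)c_2+2c_3\big]\Big\}+\cO(k^3),
\end{equation}
and to the same order
\[
\ln\big[(4\pi s)^{d/2}K\big]=-\frac{\theta^2}{4s}+(d-1)\Big\{\frac{k(2ds+\theta^2)}{12}+\frac{k^2\theta^4}{360}-\frac{(d-3)k^2(s\theta^2+ds^2)}{180}\Big\}.
\]
Use the orthogonal projection $x_a$ of each vertex onto the tangent plane at $0$. The measure is $(1-kx_a^2)^{-1/2}d^dx_a$. Each order of the Wick expansion is a polynomial in $d$, so (\ref{sph}) can be evaluated at $d=-2$. There every index loop gives $-2$, and each $x_a$ can be replaced by a Grassmann pair with $x_a^2=-4\bar\psi_a\psi_a$. This is the $OSp(1|2)$ model, whose relation to spanning forests was found in \cite{CJSSS}.

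The measure factor becomes $1-2k\bar\psi_a\psi_a$, and
\[
f_{ab}\equiv-\tfrac14\theta_{ab}^2=(\bar\psi_a-\bar\psi_b)(\psi_a-\psi_b)+2k\,\bar\psi_a\psi_a\bar\psi_b\psi_b,\qquad f_{ab}^2=0 .
\]
Each line contributes $s\,e^{ks+k^2s^2/6}\,[1+(1/s+k+k^2s/3)f_{ab}]$. The factor $f_{ab}$ acts as a normalised delta function for this measure. Products around cycles therefore vanish, and each tree not containing $0$ integrates to $-2k$. Thus
\[
{\cal Z}\big|_{d=-2}=e^{\sum_e(ks_e+k^2s_e^2/6)}\sum_F(-2k)^{|F|-1}x_F\prod_{e\in F}\Big(1+ks_e+\frac{k^2s_e^2}3\Big)+\cO(k^3),
\]
where $|F|$ is the number of components. Now use $s_ex_F=x_{F\setminus e}$ and Kirchhoff's formula $r_e=s_e\sum_{{\rm trees}\ni e}x_{\rm tree}$. A 2-forest is completed to a tree in $n_F$ ways. A 3-forest is completed to a tree in $n_1n_2+n_1n_3+n_2n_3$ ways, and to a 2-forest in $n_1+n_2+n_3$ ways. This gives
\[
\ln{\cal Z}\big|_{d=-2}=k\Big(\sum_es_e+y\Big)+k^2\Big(\frac w6-\frac{y^2}2\Big).
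\]
Comparison with (\ref{sph}) yields $c_1=(\sum s_e+y)/6$ and $c_2=(2v-w)/180+y^2/36$. Exponentiating (\ref{lnZ}) and restoring the sign convention of the text proves (\ref{master}).

Eq.(\ref{sph}) also shows that spheres determine all three $c_i$. Invariant kernels commute on a sphere. To this order, subgraphs joined in series may therefore be reordered on any background.

\subsection*{B: Details on the three-loop integrals}
\setcounter{equation}{0}
\renewcommand{\theequation}{B-\arabic{equation}}

Set $X=\mu^2=1$ and $h=d/2$. Write $\av f=\int\prod ds_e\,e^{-\sum s_e}U^{-h}f$, with a factor $1/\Gamma(1+\e)$ for each loop. This normalisation is equivalent to $\overline{\rm MS}$. The dependence on $\ell$ is restored by a factor $e^{-n\e\ell}$ in each $n$-loop integral. The tadpole has $\av1_T=-1/[\e(1-\e)]$ and $\av w_T=1$.

\medskip\noindent
$\bullet$ {\it Subtractions.} The counterterm of a one-loop bubble is $-1/\e$. That of the two-loop vertex subgraph of $E$ is $(1-\e)/(2\e^2)$. The overall pole of the three-line self-energy is
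\[
\frac{3(1-\e)}{2\e^2}X+\frac{I_y+\nabla^2}{4\e},
\]
where the $I_y$ term is obtained in (\ref{sun}) below. On a closed line $\nabla^2$ becomes $X+I_y$. The renormalised graphs are therefore the $\e^0$ terms of $T$, $M$ and
\begin{gather}
S-\frac3\e T,\qquad B-\frac6\e T^2-\Big[\frac{6-5\e}{\e^2}X+\frac2\e I_y\Big]T,\nonumber\\
E-\frac2\e S+\frac{3-2\e}{\e^2}T,\qquad L+\frac2{3\e}\partial_XS-\frac1{\e^2}\partial_XT.\label{R}
\end{gather}
Graphs with a cut vertex factorise, which gives the products in (\ref{V}).

\medskip\noindent
$\bullet$ {\it Reduction to one variable.} In $E$, let $t$ be the parameter of the single line. For the two bubbles $i=1,2$, let $a_i=s_i+s_i'$ and $x_i=s_is_i'/a_i$. Put $\omega=t+x_1+x_2$ and $r_t=t-t^2/\omega$. Then $U=a_1a_2\omega$, and (\ref{yw}), (\ref{vv}) give
\begin{gather}
y=r_t+\frac{2x_1x_2}\omega,\qquad v=r_t^2+\frac{2x_1^2x_2^2-4x_1x_2t^2}{\omega^2},\nonumber\\
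w=3t^2+\frac{12x_1x_2t-2t^3}\omega+\sum_i\Big(a_i^2-\frac{2a_ix_i^2}\omega\Big).\label{wE}
\end{gather}
The graph $S$ is the case $a_2=x_2=0$, and $B$ is the case $t=0$. By the last remark of Appendix A, $L$ is $E$ with an extra factor $t$.

Let $P=p^2$, $D=1/(P+1)$ and $\bar D=1/(P+4)$, and define
\[
[F]=\frac1{\Gamma(1+\e)\Gamma(h)}\int_0^\infty dP\,P^{h-1}F(P).
\]
The flat bubble $\Pi(P)=1/\e+\bP(P)$ obeys
\begin{equation}\label{ode}
P(P+4)\bP'=-(2+\e P)\bP-P .
\end{equation}
Write $\omega^{-h-j}$ as a Laplace transform in $P$. Inside $[\ ]$ this gives the rules
\begin{equation}\label{rules}
\omega^{-j}\to\frac{\Gamma(h)P^j}{\Gamma(h+j)},\qquad t^j\to j!\,D^{j+1},\qquad x_i^j\to(-\partial_P)^j\Pi .
\end{equation}
By scaling, a factor $a_i$ multiplying a bubble monomial of degree $j$ acts as $P\partial_P+\e+j$. Let $\Lambda(P)$ be the image of $a_i^2-2a_ix_i^2/\omega$. At large $P$ it is $2/P+\cO(P^{-2}\ln P)$, and the coefficient $2$ is exact in $\e$. All integrals are now of four kinds:
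\[
K_{nj}=[\bP^nD^j],\qquad Q_j=[P\bP'^2D^j],\qquad W_j=[P^2\bP''^2D^j],\qquad N_j=[\bP\Lambda D^j].
\]

\noindent
$\bullet$ {\it The integrals $K_{nj}$.} Integration by parts with (\ref{ode}) gives
\begin{multline}\label{rec}
3jK_{n,j+1}+\big(5-2n-2j+(n-3)\e\big)K_{nj}+\big(3-j-(n+1)\e\big)K_{n,j-1}\\
=n\,(K_{n-1,j-1}-K_{n-1,j}),
\end{multline}
with $K_{0j}=\Gamma(j-h)/[\Gamma(j)\Gamma(1+\e)]$. The starting values are the known flat integrals \cite{CC,MR} behind (\ref{flat}):
\begin{align*}
K_{11}&=-\tfrac1{2\e^2}-\tfrac7{2\e}-\tfrac{19}2+6\sigma,&
K_{21}&=\tfrac1{\e^3}+\tfrac7{3\e^2}-\tfrac7{3\e}-\tfrac{97}3+24\sigma+6\zeta,\\
K_{12}&=-\tfrac1{2\e^2}+\tfrac1{2\e}+\tfrac12-2\sigma,&
K_{22}&=\tfrac1{3\e^3}-\tfrac1{3\e^2}-\tfrac1{3\e}-\tfrac53+4\sigma+2\zeta .
\end{align*}
From (\ref{rec}),
\begin{gather*}
K_{13}=\tfrac12-\tfrac43\sigma,\quad K_{14}=\tfrac29-\tfrac49\sigma,\quad K_{15}=\tfrac{35}{216}-\tfrac8{27}\sigma,\\
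K_{23}=\tfrac23\sigma,\quad K_{24}=6K_{25}=\tfrac19(2\sigma-1),\quad K_{26}=\tfrac{13}{405}\sigma-\tfrac{29}{1620}.
\end{gather*}

\noindent
$\bullet$ {\it The integrals $Q_j,W_j,N_j$.} At $\e=0$ put $P=4\sinh^2(\vartheta/2)$ and $\chi=\vartheta/\sinh\vartheta$. Then
\begin{gather*}
\bP=2-\tfrac12(P+4)\chi,\qquad P\bP'=\chi-1,\qquad P^2\bP''=\bar D\,\big(P+6-2(P+3)\chi\big),\\
P\Lambda=\bar D^2\big(2(P+1)(P+6)-12\chi\big),\qquad P\chi'=\bar D\,\big(2-(P+2)\chi\big).
\end{gather*}
After partial fractions, the following integrals over $0<P<\infty$ suffice, where $c=2\ln2$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
F&\int\chi F\,dP&\int\chi^2F\,dP\\ \hline
D&4\sigma&\frac{11}9\zeta\\
D^2&\frac43\sigma&\frac{85}{27}\zeta-\frac{16}3\sigma\\
D^3&\frac43\sigma-\frac13&\frac{203}{81}\zeta-\frac{40}9\sigma\\
D^4&\frac{28}{27}\sigma-\frac8{27}&\frac{661}{243}\zeta-\frac{16}3\sigma+\frac4{27}\\
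\bar D&c&\frac74\zeta-c\\
\bar D^2&\frac16c-\frac1{12}&\frac7{16}\zeta-\frac13c+\frac1{24}
\end{array}
\]
We also need $\int\chi^2dP=7\zeta$ and, for large $P_c$,
\[
\int_0^{P_c}\chi\,dP\simeq\ln^2P_c,\qquad \int_0^{P_c}(1-\chi)^2\frac{dP}P\simeq\ln P_c-1-\tfrac74\zeta .
\]
The entries with at most a simple pole follow by expanding in $e^{-\vartheta}$. The others follow by parts, from $(P(P+4)\chi)'=2+(P+2)\chi$ and $(P(P+4)\chi^2)'=4\chi$.

The divergent integrals $Q_0,Q_1,W_0$ are split at $P_c$. Above $P_c$ they are integrated exactly in $\e$, using
\[
P\bP'=-\frac{\Gamma(1-\e)^2}{\Gamma(2-2\e)}P^{-\e}\Big[1+\frac{2(1+\e)(1-2\e)}{\e P}\Big]+\frac2{\e(1-\e)P}+\cdots .
\]
For $N_1$ we subtract $2K_{12}$, which leaves a convergent integral. The constant $c$ cancels in every case, and
\begin{align*}
Q_0&=-\tfrac2{3\e^2}-\tfrac8{3\e}-\tfrac{26}3+7\zeta,&
W_0&=\tfrac1{3\e}-\tfrac1{24}-\tfrac{21}{16}\zeta,\\
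Q_1&=\tfrac1{3\e}+\tfrac53-8\sigma+\tfrac{11}9\zeta,&
W_1&=-\tfrac{53}{24}+\tfrac{160}9\sigma-\tfrac{8801}{1296}\zeta,\\
Q_2&=1-8\sigma+\tfrac{85}{27}\zeta,&
W_2&=-\tfrac{121}{24}+\tfrac{304}9\sigma-\tfrac{15901}{1296}\zeta,\\
Q_3&=\tfrac76-\tfrac{64}9\sigma+\tfrac{203}{81}\zeta,&
N_1&=-\tfrac1{\e^2}+\tfrac1\e+\tfrac{19}3-\tfrac{32}3\sigma-\tfrac{19}{18}\zeta,\\
Q_4&=\tfrac{29}{27}-\tfrac{200}{27}\sigma+\tfrac{661}{243}\zeta,&
N_2&=-\tfrac49-\tfrac{124}9\sigma+\tfrac{359}{54}\zeta .
\end{align*}

\noindent
$\bullet$ {\it The graphs $S$ and $B$.} For $j$ parallel lines, $y=(j-2)r$, $v=(j-2)r^2$ and $w=\sum s_e^2+2r\sum s_e$, where $1/r=\sum1/s_e$. In any graph $r_e=s_e-s_e^2\partial_e\ln U$, so integration by parts gives
\begin{equation}\label{ibp}
h\av{Fr_e}=\av{s_e^2(F-\partial_eF)}-\e\av{s_eF}.
\end{equation}
A factor $\sum s_e$ is fixed by scaling. Using also (\ref{rules}),
\begin{align}
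\av y_S&=\frac{2K_{13}-\e K_{12}+1/\e-1}h=\frac1{4\e}+\frac38-\frac43\sigma,\qquad
\av v_S=4K_{15}-2K_{14}=\tau,\nonumber\\
\av w_S&=\frac3\e+6K_{13}+4\e\av y_S=\frac3\e+4-8\sigma.\label{sun}
\end{align}
With the flat value $\av1_B=\frac2{\e^3}+\frac{23}{3\e^2}+\frac{35}{2\e}+\frac{275}{12}$,
\begin{align*}
\av y_B&=\frac{2Q_0}h=-\frac2{3\e^2}-\frac3\e-\frac{61}6+7\zeta,\qquad
\av v_B=\frac{2W_0}{h(h+1)}=\frac1{9\e}+\frac{17}{216}-\frac{7\zeta}{16},\\
\av w_B&=4Q_0+\e(3\e-2)\av1_B+(3\e-1)\av y_B=-\frac6{\e^2}-\frac{19}\e-\frac{91}2+21\zeta .
\end{align*}

\noindent
$\bullet$ {\it The graphs $E$ and $L$.} At $\ell=0$, the subtractions (\ref{R}) replace each bubble without insertions by $\bP$. For $E$ they also leave the pure pole $2(1-\e)T/\e^2$. By (\ref{wE}) and (\ref{rules}), the coefficients at $\ell=0$ are the finite parts of
\begin{align*}
E_y&=(2K_{23}-\e K_{22}+2Q_1)/h,& L_y&=3K_{24}-K_{23}+Q_2,\\
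E_w&=6K_{24}+6Q_2+2N_1,& L_w&=24K_{25}-6K_{24}+12Q_3+2N_2,\\
E_v&=K_E-\tfrac43(Q_2-Q_3)+\tfrac13W_1,& L_v&=K_L-4(Q_3-Q_4)+\tfrac13W_2,\\
E_{y^2}&=K_E+\tfrac23(Q_2+2Q_3+W_1),& L_{y^2}&=K_L+4Q_4+\tfrac23W_2 .
\end{align*}
Here $K_E=4K_{25}-2K_{24}$ and $K_L=2K_{24}-16K_{25}+20K_{26}$ come from $r_t^2$. Restoring the factors $e^{-n\e\ell}$ in (\ref{R}) gives the entries for $S,B,E,L$ in (\ref{first}) and (\ref{second}).

\medskip\noindent
$\bullet$ {\it The tetrahedron at first order.} This graph has no subdivergences, and its overall divergence does not depend on $X$ or on the curvature. We may therefore work in $d=4$.

Project a four-sphere of curvature $k$ stereographically, with the vertex $0$ at the origin. The metric is $\Omega^2dx^2$, where $\Omega=1/(1+kx^2/4)$. By Weyl covariance the graph becomes a flat one, with mass squared $X\Omega^2$ and a factor $\Omega$ at each cubic vertex. A point $z$ of the graph has mean square position $8r(0,z)$, where $r$ is the effective resistance. Since $I_y=2k$, the terms of order $k$ give
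\[
M_y=\Big\langle2\int_{\rm graph}r(0,z)\,dz-\sum_ar(0,a)\Big\rangle .
\]
The integral along the line $e=(ab)$ is $\frac12s_e[r(0,a)+r(0,b)]+\frac16s_e(s_e-r_e)$. Use (\ref{ibp}) and the symmetry of the graph. With $s,s'$ the parameters of two adjacent lines,
\begin{equation}\label{My}
M_y=\tfrac12\av{s^3}+3\av{s^2s'} .
\end{equation}

Now label each line by the two faces that it separates. Then $U$ is the determinant of the form $\sum s_{ij}(p_i-p_j)^2$, with one $p_i$ held fixed. The shift $\delta p_1\propto p_1-p_2$ gives the vector field
\[
{\cal Y}=(2s_{12}+s_{13}+s_{14})\partial_{12}+s_{13}(\partial_{13}-\partial_{23})+s_{14}(\partial_{14}-\partial_{24}),
\]
which has ${\cal Y}U=2U$ and divergence $4$. This leads to the parametric form of the triangle rule \cite{CT}:
\[
\av{(2s_{12}+s_{13}+s_{14})F}=\av{{\cal Y}F}+\av{(s_{13}+s_{14})F}_{12}-\av{s_{13}F}_{23}-\av{s_{14}F}_{24}.
\]
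The subscript $ij$ denotes the graph $E$ obtained at $s_{ij}=0$. Its bubbles are the remaining pairs of lines of the faces $i$ and $j$. The choices $F=s_{12},\,s_{13},\,s_{12}^2,\,s_{13}^2$, together with $\av s=\zeta$, give
\begin{align*}
\av{s^2}+\av{ss'}&=2\zeta-e_1,&\av{s^2}+3\av{ss'}&=\zeta+e_2,\\
\av{s^3}+\av{s^2s'}&=2\av{s^2}+2\av{ss'}-e_3,&\av{s^3}+3\av{s^2s'}&=2\av{s^2}+e_4 .
\end{align*}
The pure powers of $s_{13}$ cancel between the faces $12$ and $23$. The $1/\e$ of the remaining bubble cancels by the permutation symmetry of $S$. Within one bubble, the insertions $s$, $ss'$, $s^2$ and $s^2s'$ give $\chi/2$, $-\chi'$, $[\chi+(P+2)\chi']/2$ and $-(P\chi)''/2$. Hence
\begin{align*}
e_1&=\tfrac14[\chi^2D]=\tfrac{13}9\zeta,&
e_2&=-\big[\bP(\chi'D+\tfrac12\chi D^2)\big]=8\sigma-\tfrac{37}9\zeta,\\
e_3&=\tfrac14\big[\chi(\chi+(P+2)\chi')D\big]=\tfrac{19}{108}\zeta+\tfrac23\sigma,&
e_4&=-\big[\bP(\tfrac12(P\chi)''D+\chi D^3)\big]=\tfrac{10}3\sigma-\tfrac74\zeta .
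\end{align*}
The solution is $\av{s^3}=\frac43\sigma-\frac19\zeta$ and $\av{s^2s'}=\frac{113}{108}\zeta-2\sigma$. Eq.(\ref{My}) then gives $M_y=\frac{37}{12}\zeta-\frac{16}3\sigma$.

\subsection*{C: Three-loop beta functions and checks}
\setcounter{equation}{0}
\renewcommand{\theequation}{C-\arabic{equation}}

All poles that multiply powers of $\ell$ cancel in (\ref{R}). The curvature-dependent simple poles that remain have residues
\[
S:\ \tfrac14I_y,\qquad E:\ \tfrac5{12}I_y,\qquad
B:\ -XI_y-2I_w+\tfrac19I_v+\tfrac29I_{y^2}=-XI_y-\frac{C^2}{108}+\frac{R^2}{162}.
\]
The flat residue of $B$ is $X^2/2$. The residue of an $n$-loop graph enters $\mu\,\partial V/\partial\mu$ with a factor $2n$. For instance, the coefficient of $\Phi I_y/\kappa$ is $-u/12+(5/16+1/16)u^2$, from $S$, $E$ and $B$ respectively.

We use the flat anomalous dimensions $\gamma_\phi=u^2/12-u^3/16$ and $\gamma_m=u-5u^2/6+7u^3/2$ \cite{CC}. The $\mu$-independence of $V$ then gives
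\begin{gather}
\beta_\xi=\gamma_m\eta-\frac{u^2}{18}+\frac{7u^3}{48},\qquad
\kappa\beta_\alpha=-\frac{\eta^2}2-u^2\Big(\frac{\eta^2}{16}+\frac\eta{48}+\frac1{1296}\Big),\nonumber\\
\kappa\beta_\gamma=-\frac1{120}\Big(1-\frac{5u^2}{36}\Big),\qquad \kappa\beta_\delta=\frac1{360}.
\end{gather}
These functions are known up to a change of scheme, so they test the calculation.

\medskip\noindent
a). The two-loop $\beta_\xi$ and the finite part of $\av y_S$ agree with \cite{CG}. The two-loop term printed in \cite{Gh} is different, but the counterterms quoted there give our value.

\medskip\noindent
b). The factor $1-5u^2/36$, and the cancellation of the three-loop Gauss-Bonnet pole among $I_w$, $I_v$ and $I_{y^2}$, agree with \cite{Ha}.

\medskip\noindent
c). In \cite{BC,Ha} the coupling is measured from its $d$-dimensional conformal value, and its running is homogeneous through three loops. That coupling is $\eta-f$, where the finite function $f$ makes $Z_mf-\e/(18-12\e)$ a pure pole. The mass renormalisation constant is $Z_m=1+u/(2\e)+u^2[1/(2\e^2)-5/(24\e)]$, which gives $f=-u/36+u^2/432$ at $\e=0$. Then $\beta_uf'-\gamma_mf=-u^2/18+7u^3/48$, with $\beta_u=3u^2-17u^3/3$. This is the inhomogeneous term found above.

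\end{document}
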